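\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Hoch}{\mathcal C}
\newcommand{\Dif}{\mathcal D\mathrm{iff}}
\newcommand{\db}{\bar\partial}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\htr}{\widehat{\mathrm{tr}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{The Feigin-Losev-Shoikhet integral conjecture\\ via Cauchy's formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace that [FLS] attach to a holomorphic vector bundle $\E$ on a complex manifold $X$ leads to a linear functional $I_\E$ on the top cohomology of $X$. The main theorem of [Ram2] is that $I_\E=\int_X$. This note proves it by evaluating both sides on one explicit Hochschild cycle in a coordinate chart. The evaluation comes down to Cauchy's formula in one variable. It needs no heat kernel, no index theorem and no auxiliary compact manifold. The proof covers the noncompact and cyclic versions, without assumptions of bounded geometry. We also correct the formula by which [Ram2] extends the trace to completed chains.
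\end{abstract}

\section*{Introduction}

Let $\E$ be a holomorphic vector bundle on a connected complex manifold $X$ of dimension $n$, and write $\Dif(\E)$ for its sheaf of holomorphic differential operators. The completed Hochschild homology of this sheaf, taken with compact supports, comes with an isomorphism
$$\beta_\E:\widehat{\mathrm{HH}}{}^c_0(\Dif(\E))\simeq \rH^{2n}_c(X,\C).$$
For compact $X$, Feigin, Losev and Shoikhet [FLS] derived from topological quantum mechanics an explicit trace on Hochschild chains. Extending it to completed chains and composing with $\beta_\E^{-1}$ gives the \emph{FLS-functional} $I_\E$. Their \emph{integral conjecture} is that $I_\E=\int_X$.

When $\chi(\E)\neq0$, [FLS] deduce this from the Riemann-Roch-Hirzebruch theorem. Ramadoss treats the general case in two stages. In [Ram1] he compares different bundles on one manifold. In [Ram2] he compares different manifolds by means of heat kernels. The remaining constant is found on $(\mathbb P^1)^n$, using the Nest-Tsygan index theorem and a K\"unneth argument. The final statements in [Ram2] allow noncompact manifolds and bundles of bounded geometry, and include functionals $I_{\E,2i,2k}$ coming from cyclic homology.

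This note computes $I_\E$ directly. We show that $I_\E=\int_X$ for every $X$ and $\E$ (Theorem 1), and that $I_{\E,2i,2k}$ is $\int_X$ for $k=0$ and zero otherwise (Theorem 2). We take as known the local computation that defines $\beta_\E$, along with textbook facts on Hochschild complexes and pseudodifferential operators. No property of $I_\E$ is quoted, not even its existence.

One point in the definition needs correction. To extend the trace to completed chains, [Ram1] and [Ram2] keep only its first term, and that term alone is not well defined on homology. We keep all the terms. Remark 2 gives a counterexample to the shortened formula, and shows that ours is the only functional with the properties asserted in [Ram2].

\medskip
\textbf{Convention:} $X$ is connected and second countable, $n\geq 1$, and $\E$ has rank $r\geq1$. Differentials raise degree by one. Commutators are graded, and the Koszul sign rule is in force.

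\medskip
\textbf{Outline of this note.} Section 1 discusses the idea, the definition and earlier work. Section 2 fixes notation and recalls $\beta_\E$ and the trace of [FLS]. Section 3 constructs $I_\E$ and proves both theorems.

\section{Some remarks.}

\textbf{Remark 1.} The trace of [FLS] is built from the Hodge-theoretic homotopy for $\db$. The same formula gives a cocycle for any parametrix of $\db$, and cutting the parametrix off near the diagonal changes it by a coboundary. The trace can therefore be computed in a chart. Moreover, the formula accepts integral operators as entries. For $n=1$, Cauchy's formula says that the cycle $f\,d\bar z\otimes z$ is homologous to the rank one operator
$$g\,d\bar z\longmapsto \Big(\frac1\pi\int g\Big)f\,d\bar z .$$
The supertrace of this operator is $-\frac1\pi\int f$, and this is where the integral comes from. In dimension $n$ we take a product of $n$ copies of this calculation.

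\medskip
\textbf{Remark 2.} In [Ram2, Section 2.2 and Proposition 6], a cycle $\alpha$ is assigned the number $\lim_{t\to\infty}\str(\alpha_1e^{-t\Delta})$, where $\alpha_1$ is the component of $\alpha$ with one tensor factor. This number need not vanish on boundaries. Take $\E=\mathcal O$ on $\mathbb P^1$, a nonzero bump function $g$ in the affine chart, and $v=\overline{g_z}\,\partial_z$. The boundary $\alpha$ of $v\otimes g$ has $\alpha_1=[g,v]=-|g_z|^2$. The only harmonic forms are the constants, so the limit is the mean value of $-|g_z|^2$, which is negative. The higher terms of the formula of [FLS], equation (1) in [Ram2], must therefore be retained.

There is no freedom in the repair. The functionals in [Ram2] are meant to have two properties:
\begin{itemize}
\item[(a)] on a compact manifold they agree with the trace of [FLS] on global cycles;
\item[(b)] their value on a cycle supported in a ball, over which the bundle is trivialized, does not depend on the ambient manifold and bundle.
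\end{itemize}
Ours have both, by Proposition 1 and Theorem 1. Conversely, (b) forces any such family to be $\int_X$ times a constant depending only on $n$ and $r$. Applying (a) and Corollary 1 to the identity of $\mathcal O^r$ on $(\mathbb P^1)^n$ shows that the constant is $1$. This remark is not used in the proofs.

\medskip
\textbf{Remark 3.} The idea of testing $I_\E$ on a cycle supported in a ball is from [Ram2]. The closest earlier calculation is that of Engeli and Felder [EnFe], who prove the supertrace formula in Corollary 1. They evaluate a local cocycle on the generator $\omega$ of Section 2.2. Their cocycle comes from small time heat asymptotics, and they pass from local to global by \v Cech descent along a triangulation. Neither step is needed here.

Several of our tools are borrowed. The cochain calculus in Lemma 1 is Quillen's [Qui]. That homotopy transfer formulas do not require a projector is known; see [Mar]. Localizing by a parametrix supported near the diagonal is the method of Connes and Moscovici [CM]. The Koszul form of Cauchy's formula is familiar from Toledo and Tong [TT] and Andersson [And]. On curves, the calculation in Remark 1 is close in spirit to Tate's residue [Tate] and its use in [BS].

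\section{Preliminary material}

\subsection{Hochschild chains}

Let $(A,\delta)$ be a differential graded algebra, possibly without unit. The space $C(A)$ is spanned by the tensors $a=(a_0,\dots,a_p)$, $p\geq0$, of degree $\sum|a_j|-p$. With $e_j=\sum_{l<j}(|a_l|-1)$, the bar differential, the Hochschild differential and the cyclic operator are
\begin{align*}
d'a&=\sum_{j=0}^p(-1)^{e_j}(\dots,\delta a_j,\dots)+\sum_{j=1}^p(-1)^{e_j}(\dots,a_{j-1}a_j,\dots),\\
da&=d'a+(-1)^{(|a_p|-1)(e_p+1)}(a_pa_0,a_1,\dots,a_{p-1}),\\
\tau a&=(-1)^{(|a_p|-1)e_p}(a_p,a_0,\dots,a_{p-1}).
\end{align*}
For $p=0$ the last term of $da$ is omitted. The operator $N=1+\tau+\dots+\tau^p$ satisfies $Nd=d'N$ and $N(1-\tau)=0$; see [Loday, Section 2.1].

Let $v_1,\dots,v_q\in A$ be closed of degree $0$. Attach to them anticommuting symbols $\nu_1,\dots,\nu_q$ of degree $-1$. For $m$ in $A$, or in a differential graded $A$-bimodule, put
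$$m\,\nu_{j_1}\cdots\nu_{j_p}=\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\,(m,v_{j_{\sigma(1)}},\dots,v_{j_{\sigma(p)}}).$$
We let the symbols commute with the coefficients $m$ in the graded sense. If the $v_j$ commute with each other, the inner products in $d$ cancel in pairs, and on these chains
\begin{equation}\label{koszul}
d=\delta+\sum_j\ad(v_j)\,\frac{\partial}{\partial\nu_j}.
\end{equation}
For example, $d(m\nu_1)=(\delta m)\nu_1+(-1)^{|m|}[v_1,m]$. If $A$ is unital and the $[v_j,v_l]$ are scalars, then \eqref{koszul} holds in the normalized complex. This is the quasiisomorphic quotient in which a chain is zero if some $a_j$ with $j\geq1$ equals $1$.

\subsection{The completed complex and the isomorphism $\beta_\E$}

Put $\Dif^\bullet(\E)=\Omega^{0,\bullet}\otimes_{\mathcal O}\Dif(\E)$. Its sections act on the Dolbeault complex $K=\Omega^{0,\bullet}(X,\E)$, and its differential is $\delta=[\db,\,\cdot\,]$. The operators $d$, $d'$ and $\tau$ extend by continuity to
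$$\widehat C=\bigoplus_{p\geq0}\Gamma_c\big(X^{p+1},\Dif^\bullet(\E^{\boxtimes(p+1)})\big)[p].$$
We call the elements of $\widehat C$ \emph{global chains}. Their germs along the diagonals $X\subset X^{p+1}$ form a complex of sheaves $\Hoch$ on $X$, written $\widetilde{\mathrm{Hoch}}(\Dif(\E))$ in [Ram2]. By a partition of unity, $\widehat C\to\Gamma_c(X,\Hoch)$ is onto. Its kernel consists of the chains vanishing near the diagonals.

The terms of $\Hoch$ and of its normalized quotient are $C^\infty_X$-modules through the first factor. Since $X$ has finite dimension, applying $\Gamma_c$ to either complex computes its hypercohomology with compact supports. This is the completed Hochschild homology $\widehat{\mathrm{HH}}{}^c_\bullet(\Dif(\E))$.

Let $U$ be a chart with coordinates $z_1,\dots,z_n$ and a holomorphic trivialization of $\E$. Let $\zeta_j$ and $\xi_j$ be the symbols attached to $z_j$ and $\partial/\partial z_j$. The following result of Brylinski, Getzler and Wodzicki defines $\beta_\E$; see [Bryl], [BrGe], [Wod], and [EnFe, Section 2] for this formulation. It is stated there for holomorphic chains, whose inclusion in $\Hoch$ is a quasiisomorphism by the Dolbeault lemma.

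\medskip
\emph{Fact: The cohomology sheaves of $\Hoch$ vanish outside degree $-2n$. In that degree the cohomology is the constant sheaf of rank one, with a generator represented in every chart by the normalized cycle}
$$\omega=\mathrm{id}_\E\;\xi_1\zeta_1\cdots\xi_n\zeta_n .$$

The map $\beta_\E$ is induced by the isomorphism $\Hoch\simeq\underline\C[2n]$ in the derived category for which
\begin{equation}\label{norm}
\omega\longmapsto r\Big(\frac{\sqrt{-1}}{2\pi}\Big)^n .
\end{equation}
The factor $r$ is the matrix trace of $\mathrm{id}_\E$. The other factor is the usual one for Chern classes. It is left implicit in [Ram2], whose normalization is $\int_{(\mathbb P^1)^n}\beta_{\mathcal O}(\mathrm{id})=1$, and is written out in [Ram3, Section 2]. Corollary 1 confirms that \eqref{norm} is this normalization.

\subsection{The trace of [FLS]}

A \emph{parametrix} will mean a properly supported pseudodifferential operator $Q$ on $K$, lowering the form degree by one, such that
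$$R=1-[\db,Q]$$
is smoothing, that is, has a smooth kernel. To obtain one, choose Hermitian metrics and let $G$ be a properly supported inverse modulo smoothing operators of the elliptic operator $\Delta=[\db,\db^*]$; see [Shu, Section 5]. As $\db$ commutes with $\Delta$, it commutes with $G$ modulo smoothing operators. So $Q=\db^*G$ will do.

Let $\A$ be the differential graded algebra of operators on $K$ that have compactly supported kernel and finite order. Finite order means that, for some $l$, the operator is continuous from $H^s_{\rm loc}$ to $H^{s-l}_{\rm loc}$ for all $s$. This algebra contains $\Gamma_c(X,\Dif^\bullet(\E))$, and is stable under multiplication by properly supported pseudodifferential operators. Its smoothing elements form an ideal. They have a supertrace $\str$, which vanishes on their commutators with $\db$ and with elements of $\A$.

For a parametrix $Q$ and a chain $a\in C(\A)$, define
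\begin{equation}\label{trace}
\tr_Q(a)=\str\big(R\,\Theta(Na)\big),\qquad
\Theta(a_0,\dots,a_p)=(-1)^p\,a_0Qa_1Q\cdots Qa_p .
\end{equation}

Suppose that $X$ is compact and $G$ is the Green operator. Then $R$ is the harmonic projector $\Pi$. The Taylor components of [FLS] are formed by inserting
$$\int_0^\infty\exp(-ds\,\db^*-s\Delta)=-\db^*G=-Q$$
between consecutive entries and compressing to harmonic forms. They are therefore the components of $\Pi\Theta\Pi$. So for this $Q$, formula \eqref{trace} is the trace of [FLS], as given in equations (1) and (2) of [Ram2].

\section{Proving the integral conjecture.}

\subsection{Localizing the trace.}

\begin{lem}
Let $Q$ be a parametrix. The following hold on $C(\A)$.\\
1. $\tr_Q\circ\, d=0$.\\
2. Let $P$ be a properly supported smoothing operator of degree $-1$, and let $\Theta_s$ be formed with $Q+sP$. Then
$$\tr_Q-\tr_{Q+P}=\eta\circ d,\qquad\text{where}\quad \eta(a)=\int_0^1\str\big(P\,\Theta_s(Na)\big)\,ds .$$
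\end{lem}

\begin{proof}
Consider operator valued linear maps on $\bigoplus_{k\geq0}\A[1]^{\otimes k}$, where a single operator counts as a map supported on $k=0$. They form an algebra with an odd derivation:
\begin{align*}
(\phi\psi)(a_0,\dots,a_p)&=\sum_{j=0}^{p+1}(-1)^{|\psi|e_j}\phi(a_0,\dots,a_{j-1})\,\psi(a_j,\dots,a_p),\\
\nabla\phi&=[\db,\phi(\cdot)]+(-1)^{|\phi|}\phi\circ d' .
\end{align*}
For maps whose values are smoothing elements of $\A$, put $\langle\phi\rangle=\str\circ\,\phi\circ N$. The trace property and the identities $\tau N=N$ and $d'N=Nd$ give
$$\langle\phi\psi\rangle=(-1)^{|\phi||\psi|}\langle\psi\phi\rangle,\qquad
\langle\nabla\phi\rangle=(-1)^{|\phi|}\langle\phi\rangle\circ d .$$

Let $\theta$ be the odd map that sends $(a_0)$ to $a_0$ and vanishes for $k\neq1$. Then
$$\nabla\theta=-\theta^2,\qquad \nabla Q=1-R,\qquad\nabla R=0,\qquad
\Theta=\sum_{p\geq0}(-1)^p\theta(Q\theta)^p ,$$
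and $\tr_Q=\langle R\Theta\rangle$. In $\nabla\Theta$, the terms coming from $\nabla\theta$ cancel those coming from the summand $1$ of $\nabla Q$. This leaves
$$\nabla\Theta=-\Theta R\Theta .$$
Hence $\tr_Q\circ\, d=\langle(R\Theta)^2\rangle$, which is zero because $R\Theta$ is odd.

Along the path $Q+sP$ we have $\dot R_s=-\nabla P$ and $\dot\Theta_s=-\Theta_sP\Theta_s$. Since $P\Theta_s$ is even,
$$-\frac{d}{ds}\langle R_s\Theta_s\rangle
=\big\langle(\nabla P)\Theta_s+P\Theta_sR_s\Theta_s\big\rangle
=\langle\nabla(P\Theta_s)\rangle=\langle P\Theta_s\rangle\circ d .$$
Integrating over $s$ proves part 2.
\end{proof}

We now pass to completed chains. In each length, $\tr_Q$ and $\eta$ are obtained by applying $N$ and then a finite combination of expressions
$$\str(W_0a_0W_1a_1\cdots W_pa_p),$$
with the $W_j$ pseudodifferential and $W_0$ smoothing. Let the $a_j$ be differential operators of bounded order supported in a fixed compact set. By Sobolev continuity, such an expression is bounded by a constant times the product of the $C^l$-norms of their coefficients, for some $l$. By the Schwartz kernel theorem it is a distribution on $X^{p+1}$. Thus $\tr_Q$ and $\eta$ extend to $\widehat C$, and Lemma 1 holds there because algebraic tensors are dense.

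Fix a Riemannian distance on $X$. An operator has \emph{range at most} $\varepsilon$ if its kernel is supported where $\dist(x,y)\leq\varepsilon$. If every $W_j$ has range at most $\varepsilon$, the distribution above is supported where all $\dist(x_j,x_l)\leq p\varepsilon$. Global chains have compact support and finitely many components, so we obtain:
\begin{itemize}
\item[$(*)$] If $\gamma\in\widehat C$ and $N\gamma$ vanishes near the diagonals, there is an $\varepsilon>0$ such that $\tr_Q(\gamma)=\eta(\gamma)=0$ whenever $Q$ and $P$ have range at most $\varepsilon$.
\end{itemize}

A \emph{cutoff} of $Q$ is obtained by multiplying its kernel by a smooth function equal to $1$ near the diagonal. The kernel of $Q$ is smooth off the diagonal. A cutoff therefore differs from $Q$ by a smoothing operator, and is again a parametrix. There are cutoffs of arbitrarily small range.

\begin{prop}
Fix a parametrix $Q$. Let $\alpha\in\Gamma_c(X,\Hoch)$ have degree $0$ and satisfy $Nd\alpha=0$, and let $\tilde\alpha\in\widehat C$ represent it.\\
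1. The number $\tr_{Q'}(\tilde\alpha)$ is the same for all cutoffs $Q'$ of sufficiently small range. This value $\htr(\alpha)$ does not depend on $\tilde\alpha$.\\
2. The functional $\htr$ is linear, and vanishes on the images of $d$ and $1-\tau$.\\
3. If $Nd\tilde\alpha=0$, then $\htr(\alpha)=\tr_Q(\tilde\alpha)$.
\end{prop}

\begin{proof}
Two cutoffs of small range differ by a smoothing operator $P$ of small range. By Lemma 1 their values differ by $\eta(d\tilde\alpha)$, which is zero by $(*)$. Applying $(*)$ to the difference of two representatives finishes part 1. For part 2, represent $d\gamma$ by $d\tilde\gamma$ and $(1-\tau)\gamma$ by $(1-\tau)\tilde\gamma$; every $\tr_{Q'}$ kills both. In part 3, $\eta(d\tilde\alpha)=0$ for every $P$, so $Q$ and its cutoffs give the same value.
\end{proof}

In particular, $\htr$ is a functional on $\widehat{\mathrm{HH}}{}^c_0(\Dif(\E))$ that agrees with $\tr_Q$ on global cycles.

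\medskip
\textbf{Definition:} The FLS-functional is $I_\E=\htr\circ\beta_\E^{-1}$.

\medskip
For compact $X$ one uses the Hodge parametrix, as in [FLS]. Everything below holds for any $Q$, so the choice turns out not to matter.

\subsection{Evaluating both sides on one cycle.}

Let $U$ be a chart as in Section 2.2, let $dV$ be Lebesgue measure in its coordinates, and let $f\in C^\infty_c(U)$. Put
$$c=f\,(d\bar z_1\,\zeta_1)\cdots(d\bar z_n\,\zeta_n)\ \in\ \Gamma_c(U,\Hoch)\subset\Gamma_c(X,\Hoch).$$
The operator $f\,d\bar z_1\cdots d\bar z_n$ is closed and commutes with the $z_j$. By \eqref{koszul}, $c$ is a cycle of degree $0$.

\begin{prop}
$$\int_X\beta_\E(c)=\frac{r}{(-\pi)^n}\int f\,dV .$$
\end{prop}

\begin{proof}
Work in the normalized complex over $U$. Consider polynomials in the $\xi_j$ and $\zeta_j$ whose coefficients are scalar $(0,\bullet)$-forms. On them \eqref{koszul} reads
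$$d=\db+\sum_j\frac{\partial}{\partial z_j}\frac{\partial}{\partial\xi_j},$$
where $\db$ and $\partial/\partial z_j$ differentiate the coefficients. This is the de Rham differential with $\partial/\partial\xi_j$ in place of $dz_j$. Making that substitution in a differential form and applying the result to $\omega$ therefore gives a chain map from the smooth de Rham complex $\Omega^\bullet_U[2n]$ to the normalized quotient of $\Hoch|_U$.

This map sends $1$ to $\omega$, and sends $f\prod_j(d\bar z_j\wedge dz_j)$ to $c$. As $\Omega^\bullet_U$ resolves the constant sheaf, \eqref{norm} shows that $\beta_\E(c)$ is the class of
$$r\Big(\frac{\sqrt{-1}}{2\pi}\Big)^nf\prod_j(d\bar z_j\wedge dz_j).$$
Finally, $\prod_j(d\bar z_j\wedge dz_j)=(2\sqrt{-1})^n\,dV$.
\end{proof}

\begin{prop}
$$\htr(c)=\frac{r}{(-\pi)^n}\int f\,dV .$$
\end{prop}

\begin{proof}
{\it Step 1: Cauchy's formula.} In this step, the first entry of a chain is an operator from compactly supported smooth forms to smooth forms on $\C^n$, and the other entries are polynomials in $z$. These operators are a bimodule over the polynomials, so \eqref{koszul} applies. They act diagonally on the $r$ components of $\E|_U$.

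First let $n=1$. Let $T$ and $J$ be zero on functions, and put
$$T(g\,d\bar z)=\Big(\frac1\pi\int\frac{g(w)}{z-w}\,dV(w)\Big)d\bar z,\qquad
J(g\,d\bar z)=\Big(\frac1\pi\int g\,dV\Big)d\bar z .$$
The Cauchy-Pompeiu formula gives $[\db,T]=-T\db=-d\bar z$. Also $[z,T]=J$, and $[\db,J]=0$ by Stokes' theorem. Thus $J$ and $d\bar z\,\zeta$ are cycles of degree $0$, and
\begin{equation}\label{cauchy}
d(T\zeta)=J-d\bar z\,\zeta .
\end{equation}

For general $n$, let $T_j$ and $J_j$ act in the $j$th variable, and set
$$u=f\sum_{j=1}^nJ_1\cdots J_{j-1}\,(T_j\zeta_j)\,(d\bar z_{j+1}\,\zeta_{j+1})\cdots(d\bar z_n\,\zeta_n),
\qquad \kappa=fJ_1\cdots J_n .$$
The differential \eqref{koszul} obeys the Leibniz rule on products of factors in separate variables. The factor $f$ contributes nothing to $du$: it commutes with the $z_j$, and $\db f$ kills the $(0,n)$-forms in which all these operators take their values. By \eqref{cauchy} the sum telescopes, and
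$$du=\kappa-c .$$

{\it Step 2: Moving to $X$.} Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open neighbourhood $V$ of $\supp f$. Let a tilde denote multiplication of every entry of a chain on the right by $\chi$. The first entries of $\tilde u$, $\tilde\kappa$ and $\tilde c$ have the form $fm\chi$, where $m$ is a constant matrix times convolution with a locally finite measure. Only a compact part of that measure matters, so $fm\chi$ is bounded on every Sobolev space. The three chains thus lie in $C(\A)$. Moreover $\tilde c$ is a global chain representing $c$.

Replace $Q$ by a cutoff of range at most $\varepsilon$, with $\varepsilon$ so small that
$$\htr(c)=\tr_Q(\tilde c)\qquad\text{and}\qquad (n+1)\varepsilon<\dist(\supp f,X\setminus V).$$
Each term of $d\tilde u-\widetilde{du}$ has a factor $\db\chi$ or $\chi^2-\chi$ at the right end of one entry. It is therefore of the form $(fmg_0,g_1,\dots,g_p)$ with $p\leq n$, where the $g_j$ are compactly supported forms and one of them vanishes on $V$. By cyclicity of the supertrace, $\tr_Q$ of this term is a sum of expressions
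$$\pm\str\big(\chi m\,g_0W_1g_1\cdots W_pg_pW_0f\big),\qquad W_j\in\{Q,R\}.$$
Each $W_j$ enlarges supports by at most $\varepsilon$. Starting in $\supp f$, one never leaves $V$, so $g_0W_1g_1\cdots W_pg_pW_0f=0$. Consequently $\tr_Q(\tilde\kappa-\tilde c)=\tr_Q(d\tilde u)$, and this is zero by Lemma 1.

\smallskip
{\it Step 3: A trace of finite rank.} We now have
$$\htr(c)=\tr_Q(\tilde\kappa)=\str(R\tilde\kappa)=\str(\tilde\kappa)-\str\big(Q[\db,\tilde\kappa]\big).$$
The last term vanishes by cyclicity, since $[\db,\tilde\kappa]=fJ_1\cdots J_n\,(\db\chi)$ and $(\db\chi)Qf=0$. The operator $\tilde\kappa$ is zero on forms of degree less than $n$. On each of the $r$ coefficients of a $(0,n)$-form it is the rank one operator $g\mapsto\pi^{-n}f\int\chi g\,dV$. Its supertrace is $(-1)^nr\pi^{-n}\int f\,dV$.
\end{proof}

\begin{thm}
For every holomorphic vector bundle $\E$ on a connected complex manifold $X$,
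$$I_\E=\int_X:\ \rH^{2n}_c(X,\C)\to\C .$$
\end{thm}

\begin{proof}
Choose $f$ with $\int f\,dV\neq0$. By Proposition 2, $\beta_\E(c)$ spans the one dimensional space $\rH^{2n}_c(X,\C)$. By Propositions 2 and 3, the two functionals agree on it.
\end{proof}

\begin{cor}
Let $X$ be compact. The trace of [FLS] takes the value $\int_X\beta_\E(\alpha)$ on every global $0$-cycle $\alpha$. In particular, a global holomorphic differential operator $D$ on $\E$ satisfies
$$\sum_q(-1)^q\tr\big(D|_{\rH^q(X,\E)}\big)=\int_X\beta_\E(D).$$
\end{cor}

\begin{proof}
Combine Theorem 1 with part 3 of Proposition 1 for the Hodge parametrix. For the cycle $D$, formula \eqref{trace} gives $\str(\Pi D)$, which is the left hand side.
\end{proof}

\subsection{The functionals on cyclic homology.}

The completed cyclic complex $\mathcal{CC}$ is the direct sum total complex of Tsygan's double complex. Its columns, numbered $0,1,2,\dots$, are alternately $(\Hoch,d)$ and $(\Hoch,-d')$, and are joined by $1-\tau$ and $N$.

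Let $\alpha$ be the component in column $2i$ of a cycle of degree $-2i$ in $\Gamma_c(X,\mathcal{CC})$. Then $\alpha$ has degree $0$ in $\Hoch$, and $d\alpha$ lies in the image of $1-\tau$, so $Nd\alpha=0$. If the cycle is a boundary, $\alpha$ lies in the sum of the images of $d$ and $1-\tau$. By Proposition 1, evaluating $\htr$ on $\alpha$ defines a functional $\htr_{2i}$ on $\rH^{-2i}\Gamma_c(X,\mathcal{CC})$. This is the recipe of [Ram2], with the full trace in place of its first term. On global cyclic cycles it is given by \eqref{trace} with no cutoff, by part 3 of Proposition 1.

We split cyclic homology compatibly with the filtration by columns, as follows. Let $F_j$ be the subcomplex formed by the columns $0,\dots,2j$. The odd columns are acyclic, as one sees by inserting a unit. So the projection to the last column,
$$F_j\to\Hoch[2j]\simeq\underline\C[2n+2j],$$
has kernel quasiisomorphic to $F_{j-1}$. By induction, the cohomology sheaves of $F_j$ are copies of $\underline\C$ in degrees $-2n,-2n-2,\dots,-2n-2j$. The projection is an isomorphism on the lowest of them. Truncation in that degree gives its unique section $\underline\C[2n+2j]\to F_j$ in the derived category. Together these sections identify $\bigoplus_j\underline\C[2n+2j]$ with $\mathcal{CC}$, whence
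$$\rH^{-2i}\Gamma_c(X,\mathcal{CC})\simeq\bigoplus_{k=0}^i\rH_c^{2n-2k}(X,\C).$$
The $k$th summand comes from $F_{i-k}$. Let $I_{\E,2i,2k}$ be the restriction of $\htr_{2i}$ to it.

\begin{thm}
For $X$ and $\E$ as in Theorem 1 and every $i\geq0$,
$$I_{\E,2i,0}=\int_X,\qquad I_{\E,2i,2k}=0\quad(0<k\leq i).$$
\end{thm}

\begin{proof}
A class in the $k$th summand is represented by a cycle in $\Gamma_c(X,F_{i-k})$. If $k>0$, that cycle has no component in column $2i$. If $k=0$, its component in column $2i$ is a Hochschild cycle whose image under $\beta_\E$ is the given class, and Theorem 1 applies.
\end{proof}

\end{document}
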